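\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\avg}{avg}

\title{A Simpler Framework for Diversification\\ in Packing and Covering Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In diverse optimization one seeks $k$ good solutions to a problem whose pairwise Hamming distances have the largest possible sum. G\'alvez, Goswami, Merino, Park, Tsai and Verdugo gave a framework that yields bi-criteria PTASs for the diverse versions of \textsc{Knapsack} and of weighted \textsc{Independent Set} and \textsc{Vertex Cover} in planar graphs. Their proof needs two algorithms per problem, one for small $k$ and one for large $k$. It also relies on the local search theorem of Cevallos, Eisenbrand and Zenklusen and, for \textsc{Knapsack}, on LP rounding.

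We show that these ingredients can be dispensed with. It suffices to compute at most $\lceil 2/\eps\rceil$ solutions and copy them, and one dynamic program finds these solutions for all three problems. The approximation guarantees are unchanged, and the running times are no larger and become linear in $k$. The averaging lemma behind the copying step also gives a short, self-contained proof of the general framework theorem of G\'alvez et al., with $O(k\log k)$ oracle calls in place of $O(k^2\log k)$.
\end{abstract}

\tableofcontents

\section{Introduction}

A user whose preferences are only partly captured by an objective function is better served by several dissimilar good solutions than by one optimum. G\'alvez et al.~\cite{GGMPTV} showed how to find such collections, approximately and in polynomial time, for several NP-hard problems. This paper gives a simpler proof of their result.

Let $I$ be a set of $n$ elements, $\cF\subseteq 2^I$ a family of feasible solutions, and $\sigma\geq0$ a quality function with optimal value $\sigma^*$ over $\cF$. A feasible solution $S$ is \emph{$c$-optimal} if $\sigma(S)\geq c\sigma^*$ (for maximization) or $\sigma(S)\leq\sigma^*/c$ (for minimization). These solutions form the family $\cF_c$. The \emph{diversity} of a tuple $\cS=(S_1,\dots,S_N)$ of sets is $\dv(\cS)=\sum_{i<j}|S_i\sd S_j|$. For a nonempty family $\cG$, we write $\OPT_N(\cG)$ for the largest diversity of a tuple in $\cG^N$.

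\begin{definition}[Diverse and Nice Optimization, DNO~\cite{GGMPTV}]
Given $(I,\cF,k,\sigma,c)$, find a tuple in $\cF_c^k$ of diversity $\OPT_k(\cF_c)$.
\end{definition}

\paragraph{Remark.} As in~\cite{GGMPTV}, a solution may occur several times in a tuple. Our proofs depend on this.

\medskip
For a function $f$ on elements, write $f(S)=\sum_{e\in S}f(e)$. We study three instances of DNO.

\begin{definition}
In \textsc{Diverse Knapsack}, the items of $I$ have positive weights $w$ and profits $p$, a set $S$ is feasible if $w(S)\leq W$, and $\sigma=p$ is maximized. In \textsc{Diverse MWIS-PG} and \textsc{Diverse MWVC-PG}, $I$ is the vertex set of a planar graph with weights $w\geq0$, and $\sigma=w$ is maximized over independent sets or minimized over vertex covers, respectively.
\end{definition}

\subsection{Related Work and Challenges}

Cevallos et al.~\cite{CEZ} proved that local search with single swaps approximates maximum diversity within $1-O(1/k)$ for distances of negative type. Hanaka et al.~\cite{Hanaka} ran this search on implicitly given solution spaces; the extended version of their paper also obtains the factor $(1-\eps)(1-1/k)$ when repetitions are allowed. Gao et al.~\cite{Gao} handled a quality threshold, with diversity factor $1/2$. The framework of~\cite{GGMPTV} builds on these works, and the swap search is still the tool used in recent work such as~\cite{GS}.

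Since local search is accurate only for large $k$, each problem is solved twice in~\cite{GGMPTV}. For $k\geq4/\eps$ one constructs a restricted solution space, shows that it retains enough diversity, and designs an optimization oracle for it. For $k<4/\eps$ one needs a second space and a second algorithm. In addition, \textsc{Knapsack} requires rounding a linear program with both packing and covering constraints, and vertex cover requires duplicating layers of the graph.

\paragraph{Is a separate algorithm for large $k$ needed?} It is not. The best possible \emph{average} distance among $t$ solutions is at least that among $k\geq t$ solutions, and copying $t$ solutions equally often retains a $1-1/t$ fraction of their average distance. So only $t=O(1/\eps)$ matters. For such $t$, we delete a negligible part of each solution and run one dynamic program. For \textsc{Knapsack} we delete one heavy item, which replaces the linear program. For both planar problems we delete a slice of a fixed vertex cover, which replaces the duplication of layers.

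\paragraph{Origins of the ideas.} The closest precursor of the copying step is an observation in the vertex cover section of~\cite{GGMPTV}: by sampling, some nearly optimal tuple has $O(1/\eps)$ distinct members. There it bounds the number of layers, and local search is still run afterwards. Here it becomes the algorithm. Lemma~\ref{lem:prune} is folklore. It is the step used in greedy peeling for dense subgraphs~\cite{AITT}, and an additive form of Fekete's monotonicity argument for the transfinite diameter. Our proof of Theorem~\ref{thm:framework} retains the negative type inequality and the geometric convergence used in~\cite{CEZ}, but changes the move to ``insert, then delete'', a move familiar from evolutionary heuristics~\cite{Do}.

Lemma~\ref{lem:pigeon} is the counting argument behind the marginal strata of~\cite{GGMPTV}. Lemma~\ref{lem:dp} combines dynamic programming on tuples~\cite{Baste} with scaling~\cite{IK} to obtain an approximate Pareto set in the spirit of~\cite{PY}. Guessing a few elements and discarding others to make room in a budget appears in~\cite{GZ}. An approximate solution is used at the layer boundaries of Baker's technique in~\cite{DH,LV}.

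\section{Results}

An algorithm for DNO is a \emph{$(\beta,\alpha)$-approximation} if it outputs a tuple in $\cF_{\alpha c}^k$ of diversity at least $\beta\,\OPT_k(\cF_c)$. Throughout, $c,\delta,\eps\in(0,1)$, $n\geq 2$, and arithmetic operations have unit cost.

\begin{theorem}\label{thm:knapsack}
\textsc{Diverse Knapsack} has a $(1-\eps,1-\delta)$-approximation running in time
\[ n^{O(\delta^{-1}\eps^{-1}+\eps^{-2})}+O(nk/\eps). \]
If the output sets may weigh up to $(1+\gamma)W$, where $\gamma\in(0,1)$, then the same profit and diversity guarantees are achieved in time $(n/(\delta\gamma))^{O(1/\eps)}+O(nk/\eps)$.
\end{theorem}

\begin{theorem}\label{thm:planar}
\textsc{Diverse MWIS-PG} and \textsc{Diverse MWVC-PG} have $(1-\eps,1-\delta)$-approximations running in time $2^{O(\delta^{-1}\eps^{-2})}n^{O(1/\eps)}+O(nk/\eps)$.
\end{theorem}

\paragraph{Remark.} These statements contain Theorems 5 and 6 of~\cite{GGMPTV}. There, the first bound has exponent $O(\delta^{-1}\eps^{-2})$, and the other two carry factors $k^4$ and $k^5$. We also prove the general framework theorem \cite[Theorem 9]{GGMPTV}, stated below as Theorem~\ref{thm:framework}, although Theorems~\ref{thm:knapsack} and~\ref{thm:planar} no longer need it. We do not revisit the hardness results of~\cite{GGMPTV} or its side applications to polygons and tours.

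The only results we use without proof are classical and do not concern diversity: the FPTAS for \textsc{Knapsack}, the $2$-approximation for vertex cover, the treewidth bound for planar layers, and the construction of tree decompositions. Each is stated where it is used.

\section{The Algorithmic Design Framework}

For a tuple $\cS=(S_1,\dots,S_N)$, let $x_e$ be the number of indices $j$ with $e\in S_j$, and let $\avg(\cS)=\dv(\cS)/\binom N2$. Counting element by element gives, for every $Y\subseteq I$,
\begin{align}
\dv(\cS)&=\sum_{e\in I}x_e(N-x_e)=\sum_{j=1}^N\sum_{e\in S_j}(N-x_e),\label{eq:div}\\
\sum_{j=1}^N|Y\sd S_j|&=\sum_{e\in I}x_e+\sum_{e\in Y}(N-2x_e).\label{eq:far}
\end{align}
The second identity is the linearization used in~\cite{Hanaka}. To \emph{prune} a tuple is to delete one member whose total distance to the others is smallest. By~\eqref{eq:far}, this takes $O(nN)$ time.

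\begin{lemma}[Pruning]\label{lem:prune}
Pruning a tuple with $N\geq3$ members does not decrease $\avg$.
\end{lemma}
\begin{proof}
The $N$ total distances sum to $2\dv(\cS)$. So the fraction of the diversity that remains is at least $1-\frac2N=\binom{N-1}2/\binom N2$.
\end{proof}

\subsection{The Framework Theorem}

In the next statement, the time bounds $f'$ and $f''$ may also depend on $n,\sigma,c,\delta,\eps$. As usual, $f'\geq n$, since the oracle reads its input, and $f''$ is nondecreasing.

\begin{theorem}[Framework of~\cite{GGMPTV}]\label{thm:framework}
Consider a DNO instance and nonempty families $\cF',\cF''\subseteq\cF$ with the following properties.
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\cF'\subseteq\cF_{(1-\delta)c}$ and $\cF''\subseteq\cF_{(1-\delta/2)c}$.
\item $\OPT_k(\cF')$ and $\OPT_k(\cF'')$ are both at least $(1-\frac\eps2)\OPT_k(\cF_c)$.
\item Given $r\colon I\to\mathbb Z$ with $|r(S)|\leq R$ for all $S\subseteq I$, an oracle finds a maximizer of $r$ over $\cF'$ in time $f'(R)$.
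\item A tuple in $\cF_{(1-\delta)c}^k$ of diversity at least $(1-\frac\eps2)\OPT_k(\cF'')$ can be found in time $f''(k)$.
\end{enumerate}
Then a $(1-\eps,1-\delta)$-approximation can be computed in time $O(\max\{f'(nk)\,k^2\log k,\ f''(4/\eps)\})$. Moreover, $O(k\log k)$ oracle calls suffice.
\end{theorem}
\begin{proof}
If $k<4/\eps$, the tuple from (d) is good enough by (b). Otherwise, start with $k$ copies of the oracle's answer to $r=0$. Repeat the following round $\lceil2k\ln k\rceil$ times: \emph{append the oracle's answer $Y$ to $r(e)=k-2x_e$, and prune}. Here $R=nk$, so a round takes time $f'(nk)+O(nk)=O(kf'(nk))$.

Let $D$ be the diversity at the start of a round. Fix a tuple $\cS^*\in(\cF')^k$ of diversity $D^*=\OPT_k(\cF')$, with element counts $y_e$. By~\eqref{eq:far} and~\eqref{eq:div},
\[
\sum_{i,j}|S^*_i\sd S_j|=\sum_e\bigl(kx_e+ky_e-2x_ey_e\bigr)=D+D^*+\sum_e(x_e-y_e)^2\geq D+D^*.
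\]
So some $S_i^*$ has total distance at least $(D+D^*)/k$ to the current tuple, and by~\eqref{eq:far} so does $Y$. By Lemma~\ref{lem:prune}, pruning keeps at least a fraction $\beta_k=\frac{k-1}{k+1}$ of the diversity. The round therefore ends with diversity at least
\[
\beta_k\Bigl(D+\frac{D+D^*}k\Bigr)=\Bigl(1-\frac1k\Bigr)D+\frac1k\,\beta_kD^*.
\]
By induction, $s$ rounds give diversity at least $(1-(1-\frac1k)^s)\beta_kD^*$. The final diversity is thus at least $(1-k^{-2})\beta_kD^*=(1-\frac1k)^2D^*\geq(1-\frac\eps2)D^*$, and (a) and (b) finish the proof.
\end{proof}

\subsection{The Copying Algorithm}

We now remove the oracle altogether. Assume $k\geq2$; for $k=1$, solve the case $k=2$ and keep one set. For the rest of the paper, let
\[ t=\min\{k,\lceil2/\eps\rceil\}\geq2. \]

\begin{lemma}[Copying]\label{lem:copy}
Let $\cT$ be a $t$-tuple of sets with $\dv(\cT)\geq(1-\frac\eps2)\OPT_t(\cF_c)$. In time $O(nk/\eps)$ one can form a $k$-tuple of members of $\cT$ with diversity at least $(1-\eps)\OPT_k(\cF_c)$.
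\end{lemma}
\begin{proof}
If $t=k$, output $\cT$. Otherwise $1/t\leq\eps/2$. Take $q=\lceil k/t\rceil$ copies of each member of $\cT$, and prune until $k$ sets remain. This requires fewer than $t$ prunings. By Lemma~\ref{lem:prune}, the result has average distance at least
\[
\frac{q^2\dv(\cT)}{\binom{qt}2}\geq\frac{2\dv(\cT)}{t^2}=\Bigl(1-\frac1t\Bigr)\avg(\cT)\geq(1-\eps)\frac{\OPT_t(\cF_c)}{\binom t2}\geq(1-\eps)\frac{\OPT_k(\cF_c)}{\binom k2}.
\]
The last inequality follows by pruning an optimal $k$-tuple down to $t$ members.
\end{proof}

We will pick $\cT$ from a list that does not depend on $c$.

\begin{definition}[Shortlist]
A list $\cL\subseteq\cF^t$ is a \emph{shortlist} if for every $\cS\in\cF^t$ there is a $\cT\in\cL$ such that $\dv(\cT)\geq(1-\frac\eps2)\dv(\cS)$ and, for all $j$,
\[
\sigma(T_j)\geq(1-\tfrac\delta2)\,\sigma(S_j)\quad\text{(maximization)},\qquad
\sigma(T_j)\leq\sigma(S_j)/(1-\tfrac\delta2)\quad\text{(minimization)}.
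\]
\end{definition}

\begin{lemma}\label{lem:select}
A shortlist yields a $(1-\eps,1-\delta)$-approximation, using two scans of the list and $O(nk/\eps)$ further time.
\end{lemma}
\begin{proof}
Let $Q$ be the best quality of any set in the list. Applying the definition to $t$ copies of an optimal solution shows that a set of quality $Q$ is $(1-\frac\delta2)$-optimal. Keep the tuples whose members all have quality at least $(1-\frac\delta2)cQ$, or at most $Q/((1-\frac\delta2)c)$ for minimization. These members are $(1-\delta)c$-optimal, because $(1-\frac\delta2)^2\geq1-\delta$. For every $\cS\in\cF_c^t$, the corresponding $\cT$ is kept. Hence Lemma~\ref{lem:copy} applies to the most diverse tuple kept.
\end{proof}

\subsection{Two Tools for Building Shortlists}

The first tool finds a part of the solutions that is cheap to delete.

\begin{lemma}\label{lem:pigeon}
Let $\mu_1,\dots,\mu_s$ be nonnegative functions on a finite set $U$, with tolerances $\theta_1,\dots,\theta_s>0$. Among any $m\geq\sum_i1/\theta_i$ pairwise disjoint subsets of $U$, some set $X$ satisfies $\mu_i(X)\leq\theta_i\mu_i(U)$ for all $i$.
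\end{lemma}
\begin{proof}
By disjointness, fewer than $1/\theta_i$ of the sets violate the $i$-th inequality.
\end{proof}

The second tool is the only dynamic program in the paper.

\begin{lemma}\label{lem:dp}
Let $\Gamma$ be a graph with at most $n$ vertices and treewidth less than $\omega$, where $\omega\geq1$. Let $\cG$ be the family of its independent sets, or the family of its vertex covers. Let $a_1,b_1,\dots,a_t,b_t$ be nonnegative functions on the vertices, and let $\eta\in(0,1)$. In time $2^{O(t\omega)}(n/\eta)^{O(t)}$ one can compute a list of tuples from $\cG^t$ that contains, for every $\cS\in\cG^t$, a \emph{proxy} $\cT$: a tuple with $\dv(\cT)\geq\dv(\cS)$ and
\[
|f(T_j)-f(S_j)|\leq\eta f(S_j)\qquad\text{for all $j\in[t]$ and $f\in\{a_j,b_j\}$.}
\]
\end{lemma}
\begin{proof}
For each of the $2t$ pairs $(j,f)$, guess the largest value $M_{j,f}$ of $f$ on a vertex of $S_j$ (zero if $S_j=\emptyset$). We try all of the at most $(n+1)^{2t}$ guesses. Allow a vertex $v$ in the $j$-th set only if $f(v)\leq M_{j,f}$ for both $f\in\{a_j,b_j\}$. For the pair $(j,f)$, round the values of $f$ down to multiples of $\eta M_{j,f}/n$; if $M_{j,f}=0$, all allowed values are zero and stay so. The \emph{signature} of a tuple is the vector of its $2t$ rounded totals. There are at most $(n^2/\eta+1)^{2t}$ signatures. For each one that occurs, we list a most diverse allowed tuple in $\cG^t$.

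Under the correct guess, $\cS$ is allowed. Let $\cT$ be the listed tuple with the same signature, so that $\dv(\cT)\geq\dv(\cS)$. Each of $f(T_j)$ and $f(S_j)$ exceeds their common rounded total by an amount in $[0,\eta M_{j,f}]$. Since $M_{j,f}\leq f(S_j)$, the tuple $\cT$ is a proxy.

It remains to compute the listed tuples. Regard a tuple as a labelling that gives each vertex $v$ the label $\{j:v\in T_j\}$. Validity, meaning that the tuple is allowed and lies in $\cG^t$, is a condition on single vertices and edges. The signature is a sum over vertices, and by~\eqref{eq:div} so is the diversity. In time $2^{O(\omega)}n^2$ one can compute a nice tree decomposition of $\Gamma$ with $O(\omega n)$ nodes, bags of size $O(\omega)$, and empty bags at the root and leaves \cite[Lemma 7.4 and Theorem 7.18]{Cygan}. For a node $z$, let $V_z$ be the union of the bags in its subtree. Index the valid labellings of $\Gamma[V_z]$ by their signature and their restriction to the bag of $z$, and store a most diverse labelling for each index.

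This loses nothing. Vertices of $V_z$ outside the bag have no neighbours outside $V_z$. So labellings with equal index have the same valid extensions, and an extension adds the same signature and diversity to each. We can therefore fill the tables bottom-up, starting from the empty labelling at the leaves. At an introduce node, extend each stored labelling in all valid ways. At a forget node, recompute the indices. At a join node, merge every pair that agrees on the bag. In each case keep the best labelling per index. The root table is the required list, and the work is polynomial in the bound $2^{O(t\omega)}(n/\eta)^{O(t)}$ on the table size.
\end{proof}

\section{Algorithms for \textsc{Diverse Knapsack} (Theorem~\ref{thm:knapsack})}

We apply Lemma~\ref{lem:dp} to the edgeless graph on $I$, so that $\cG=2^I$ and $\omega=1$. A proxy may be slightly too heavy. The idea is that dropping one heavy item pays for the rounding error on all lighter items together.

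\paragraph{Algorithm.} Let $m=\lceil4/\delta+2/\eps\rceil$. For every choice of sets $H_1,\dots,H_t\subseteq I$, each with fewer than $m$ items, run Lemma~\ref{lem:dp} with
\[
a_j=p,\qquad b_j(S)=w(S\setminus H_j),\qquad\eta=\delta/(4n).
\]
Let $\cL$ consist of all resulting tuples whose members weigh at most $W$.

\paragraph{Running time.} There are at most $(n+1)^{tm}$ choices, and each takes time $(n/\delta)^{O(t)}$. The total is $n^{O(tm)}=n^{O(\delta^{-1}\eps^{-1}+\eps^{-2})}$.

\paragraph{Correctness.} We show that $\cL$ is a shortlist. Fix $\cS\in\cF^t$ and put $d(e)=t-x_e$, so that $\dv(\cS)=\sum_jd(S_j)$ by~\eqref{eq:div}. If $|S_j|<m$, set $S'_j=H_j=S_j$. Otherwise, apply Lemma~\ref{lem:pigeon} with $U=S_j$ to the $m$ heaviest items of $S_j$, viewed as singletons. One of them, $e_j$, satisfies
\[
p(e_j)\leq\tfrac\delta4\,p(S_j)\qquad\text{and}\qquad d(e_j)\leq\tfrac\eps2\,d(S_j).
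\]
Set $S'_j=S_j\setminus\{e_j\}$, and let $H_j$ consist of the other $m-1$ heaviest items. Let $\cT$ be the proxy of $\cS'=(S'_1,\dots,S'_t)$ computed for this choice of $H_1,\dots,H_t$.
\begin{enumerate}
\item \textbf{(Weight.)} Since $H_j\subseteq S'_j$,
\[
w(T_j)\leq w(H_j)+(1+\eta)\,w(S'_j\setminus H_j)=w(S'_j)+\eta\,w(S'_j\setminus H_j).
\]
The last term is zero if $|S_j|<m$. Otherwise it is at most $w(e_j)$, because $\eta\leq1/n$ and no item of $S'_j\setminus H_j$ is heavier than $e_j$. In both cases $w(T_j)\leq w(S_j)\leq W$, so $\cT\in\cL$.
\item \textbf{(Profit.)} We have $p(T_j)\geq(1-\eta)(1-\frac\delta4)p(S_j)\geq(1-\frac\delta2)p(S_j)$.
\item \textbf{(Diversity.)} Deleting items can only increase the numbers $t-x_e$. So~\eqref{eq:div} gives
\[
\dv(\cT)\geq\dv(\cS')\geq\sum_jd(S'_j)\geq(1-\tfrac\eps2)\dv(\cS).
\]
\end{enumerate}
Lemma~\ref{lem:select} now proves the first part of Theorem~\ref{thm:knapsack}.

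\paragraph{Relaxed capacity.} The FPTAS of~\cite{IK} gives a number $Q\in[(1-\frac\delta2)\sigma^*,\sigma^*]$ in time polynomial in $n/\delta$. Run Lemma~\ref{lem:dp} once, with $a_j=p$, $b_j=w$ and $\eta=\min\{\delta/2,\gamma\}$. This takes time $(n/(\delta\gamma))^{O(1/\eps)}$. Choose the most diverse listed tuple whose members have weight at most $(1+\gamma)W$ and profit at least $(1-\frac\delta2)cQ$, which is at least $(1-\delta)c\sigma^*$. The proxy of every tuple in $\cF_c^t$ qualifies, so the chosen tuple has diversity at least $\OPT_t(\cF_c)$. Lemma~\ref{lem:copy} proves the second part. \qed

\section{Algorithms for \textsc{Diverse MWIS-PG} and \textsc{Diverse MWVC-PG} (Theorem~\ref{thm:planar})}

\paragraph{Baker's technique.} The vertices of a planar graph $G=(V,E)$ can be assigned integer \emph{levels} in polynomial time, by repeatedly peeling off the outer face of an embedding~\cite{Baker}. The levels of adjacent vertices differ by at most one, and any $\ell$ consecutive levels induce a graph of treewidth at most $3\ell-1$~\cite{Bodlaender}. One can also find, in polynomial time, a vertex cover $C$ whose weight is at most twice the minimum~\cite{BE}.

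Let $m=\lceil4t/\delta+2/\eps\rceil$, and define the pairwise disjoint sets
\[
X_h=\{v\in C:\ \mathrm{level}(v)\equiv2h\text{ or }2h+1\pmod{2m}\},\qquad h\in[m].
\]
If $i\equiv2h\pmod{2m}$, every edge between levels $i$ and $i+1$ has an endpoint in $C$, and hence in $X_h$. So each component of $G-X_h$ lies within $2m$ consecutive levels, and $G-X_h$ has treewidth less than $6m$.

\paragraph{Algorithm.} For every $h\in[m]$, run Lemma~\ref{lem:dp} on $G-X_h$ with $a_j=b_j=w$ and $\eta=\delta/4$. For independent sets, put all resulting tuples into $\cL$. For vertex covers, first add $X_h$ to every member of every tuple. In both cases $\cL\subseteq\cF^t$.

\paragraph{Running time.} Since $t=O(1/\eps)$ and $m=O(\delta^{-1}\eps^{-1})$, the time is $m\,2^{O(tm)}(n/\delta)^{O(t)}=2^{O(\delta^{-1}\eps^{-2})}n^{O(1/\eps)}$.

\paragraph{Correctness.} Fix $\cS\in\cF^t$ and put $g(v)=x_v(t-x_v)$. By~\eqref{eq:div}, $\dv(\cS)=g(V)$, and the tuple $\cS-X=(S_1\setminus X,\dots,S_t\setminus X)$ has diversity $g(V)-g(X)$. We choose $X$ among $X_1,\dots,X_m$ by Lemma~\ref{lem:pigeon} with $U=V$, using $g$ with tolerance $\eps/2$ together with the functions specified below. The members of $\cS-X$ are independent sets (respectively, vertex covers) of $G-X$. Let $\cT$ be the proxy of $\cS-X$.
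\begin{enumerate}
\item \textbf{(Independent sets.)} Use the $t$ functions $Z\mapsto w(Z\cap S_j)$, each with tolerance $\delta/4$. This is permitted because $m\geq4t/\delta+2/\eps$. Then
\[
w(T_j)\geq(1-\tfrac\delta4)\,w(S_j\setminus X)\geq(1-\tfrac\delta4)^2w(S_j)\geq(1-\tfrac\delta2)\,w(S_j).
\]
\item \textbf{(Vertex covers.)} Use the single function $Z\mapsto w(Z\cap C)$ with tolerance $\delta/8$. This is permitted because $t\geq2$ gives $m\geq8/\delta+2/\eps$. As $S_j$ is a vertex cover of $G$, we have $w(X)\leq\frac\delta8w(C)\leq\frac\delta4w(S_j)$. Therefore
\[
w(T_j\cup X)\leq(1+\tfrac\delta4)\,w(S_j)+\tfrac\delta4\,w(S_j)\leq w(S_j)/(1-\tfrac\delta2).
\]
\end{enumerate}
In both cases $\dv(\cT)\geq g(V)-g(X)\geq(1-\frac\eps2)\dv(\cS)$. The members of $\cT$ avoid $X$, so adding $X$ to all of them leaves the diversity unchanged. Hence $\cL$ is a shortlist, and Lemma~\ref{lem:select} proves Theorem~\ref{thm:planar}. \qed

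\section{Conclusion and Future Work}

When solutions may repeat, a bi-criteria PTAS for every fixed number of solutions is already one for an arbitrary number. This fact, together with one dynamic program, recovers the three approximation schemes of~\cite{GGMPTV}.

Two questions are left untouched. The first, posed in~\cite{GGMPTV}, is whether these problems have bi-criteria EPTASs. By Lemma~\ref{lem:copy}, a scheme with running time $F(k,\delta,\eps)\,n^{O(1)}$, for any computable $F$, would suffice. The second is what can be achieved when the $k$ solutions must be distinct, or when their minimum distance is to be maximized. Copying produces at most $\lceil2/\eps\rceil$ distinct solutions and does not apply to those variants.

\begin{thebibliography}{99}

\bibitem{AITT} Y.~Asahiro, K.~Iwama, H.~Tamaki, and T.~Tokuyama. Greedily finding a dense subgraph. \emph{J. Algorithms}, 34(2):203--221, 2000.

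\bibitem{Baker} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM}, 41(1):153--180, 1994.

\bibitem{BE} R.~Bar-Yehuda and S.~Even. A linear-time approximation algorithm for the weighted vertex cover problem. \emph{J. Algorithms}, 2(2):198--203, 1981.

\bibitem{Baste} J.~Baste, M.~R. Fellows, L.~Jaffke, T.~Masa\v{r}\'{\i}k, M.~de~Oliveira~Oliveira, G.~Philip, and F.~A. Rosamond. Diversity of solutions: An exploration through the lens of fixed-parameter tractability theory. \emph{Artificial Intelligence}, 303:103644, 2022.

\bibitem{Bodlaender} H.~L. Bodlaender. A partial $k$-arboretum of graphs with bounded treewidth. \emph{Theoret. Comput. Sci.}, 209:1--45, 1998.

\bibitem{CEZ} A.~Cevallos, F.~Eisenbrand, and R.~Zenklusen. An improved analysis of local search for max-sum diversification. \emph{Math. Oper. Res.}, 44(4):1494--1509, 2019.

\bibitem{Cygan} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

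\bibitem{DH} E.~D. Demaine and M.~Hajiaghayi. Bidimensionality: New connections between FPT algorithms and PTASs. In \emph{Proc. SODA}, 2005.

\bibitem{Do} A.~V. Do, J.~Bossek, A.~Neumann, and F.~Neumann. Evolving diverse sets of tours for the travelling salesperson problem. In \emph{Proc. GECCO}, 2020.

\bibitem{GGMPTV} W.~G\'alvez, M.~Goswami, A.~Merino, G.~Park, M.-T. Tsai, and V.~Verdugo. A framework for the design of efficient diversification algorithms for packing and covering problems. arXiv:2501.12261.

\bibitem{Gao} J.~Gao, M.~Goswami, Karthik C.~S., M.-T. Tsai, S.-Y. Tsai, and H.-T. Yang. Obtaining approximately optimal and diverse solutions via dispersion. In \emph{Proc. LATIN}, 2022. arXiv:2202.10028.

\bibitem{GS} M.~Goswami and A.~Srinivasan. On diverse solutions to Max-$k$-CSP and bounded degree $k$-SAT. arXiv:2609.33156, 2026.

\bibitem{GZ} F.~Grandoni and R.~Zenklusen. Optimization with more than one budget. arXiv:1002.2147, 2010.

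\bibitem{Hanaka} T.~Hanaka, M.~Kiyomi, Y.~Kobayashi, Y.~Kobayashi, S.~Kumabe, K.~Kurita, and Y.~Otachi. Frameworks to design approximation algorithms for finding diverse solutions in combinatorial problems. arXiv:2201.08940. Preliminary version in \emph{Proc. AAAI}, 2023.

\bibitem{IK} O.~H. Ibarra and C.~E. Kim. Fast approximation algorithms for the knapsack and sum of subset problems. \emph{J. ACM}, 22(4):463--468, 1975.

\bibitem{LV} M.~Lampis and M.~Vasilakis. Parameterized capacitated vertex cover revisited. arXiv:2604.18746, 2026.

\bibitem{PY} C.~H. Papadimitriou and M.~Yannakakis. On the approximability of trade-offs and optimal access of web sources. In \emph{Proc. FOCS}, 2000.

\end{thebibliography}
\end{document}
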